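\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\operatorname{D}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
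\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\title[Derived wall crossing beyond rank two]{Derived wall crossing beyond rank two on rational and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We determine how the derived category of a moduli space of rank three sheaves on a surface changes when the polarization crosses a wall on which the canonical class has negative degree. The answer is a semi-orthogonal decomposition with explicit multiplicities, whose new components are products of moduli spaces of lower rank or their noncommutative resolutions. The same formula holds in higher rank whenever the rank and the degree on the wall have greatest common divisor three. An example shows that the hypothesis on the canonical class is needed already in rank two.
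\end{abstract}

\maketitle

\section{Introduction}

How does the derived category of a moduli space of sheaves on a surface depend on the polarization? For sheaves of rank two on a rational surface, Ballard \cite{Bal} showed that crossing a wall in the anticanonical direction adds copies of derived categories of products of two Hilbert schemes. A sheaf on such a wall has at most two Jordan--H\"older factors, so the problem reduces to variation of GIT for $\Gm$. With three factors, the groups $\Gm^2$ and $\GL_2$ appear. Perturbing the stability condition does not remove them, since the three classes may lie in a lattice of rank two. This paper treats that case.

Let $S$ be a smooth complex projective surface. We record the class of a sheaf as $(r,c_1,\chi)\in\Z\oplus\operatorname{NS}(S)\oplus\Z$ and put
\[
 \langle a,b\rangle:=\chi(b,a)-\chi(a,b)=-K_S\cdot\bigl(r(b)c_1(a)-r(a)c_1(b)\bigr).
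\]
Fix an ample divisor $L_0$ with $K_S\cdot L_0<0$ and a class $v$ of positive rank. Let $\cA$ consist of the torsion-free, slope $L_0$-semi-stable sheaves with the slope of $v$. A class $a$ is a \textbf{part} of $v$ if $a$ and $v-a$ are classes of non-zero sheaves in $\cA$. The \textbf{length}
\[
 \ell(a):=\gcd\bigl(r(a),\,c_1(a)\cdot L_0\bigr)
\]
is additive on $\cA$. The sheaves in $\cA$ with a class $e$ of length one form a smooth projective fine moduli space $H_e$. If $v$ has rank three and $L_0$ lies on a wall, then length equals rank. If moreover $S$ is rational, then $H_e$ is a Hilbert scheme of points.

Write $\cM_L(u)$ for the stack of Gieseker $L$-semi-stable sheaves of class $u$, and $M_L(u)$ for its moduli space. Definition~\ref{def:T} recalls the subcategory $\T(H\times\cM_L(u))_w$ of the bounded derived category, for a variety $H$ and $w\in\Z$. For primitive $u$ and general $L$, it is equivalent to $\D^b(\operatorname{coh}H\times M_L(u))$. For other $u$ it is a quasi-BPS category, that is, a twisted noncommutative resolution of the kind studied in \cite{SVdB,PT,BPT}.

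\begin{introtheorem}[Corollary~\ref{cor:main}]\label{thm:intro}
Assume that $K_S\cdot L_0<0$ and $\ell(v)=3$. Suppose that $L_0$ lies on a single wall $\xi^\perp$, and let $L_\pm$ be polarizations sufficiently close to $L_0$ with
\[
 L_-\cdot\xi<0<L_+\cdot\xi,\qquad -K_S\cdot\xi\geq0 .
\]
Then $\T(\cM_{L_+}(v))_1$ has a semi-orthogonal decomposition with the following components.
\begin{enumerate}
\item One copy of $\T(\cM_{L_-}(v))_1$, in the last position.
\item For each part $e$ of length one, the categories
\[
 \T\bigl(H_e\times\cM_{L_-}(v-e)\bigr)_w,\qquad 1\leq w\leq|\langle e,v\rangle|.
\]
\item For each unordered triple $\tau=\{e_1,e_2,e_3\}$ of parts with sum $v$, a number $N_\tau$ of copies of $\D^b(\operatorname{coh}H_{e_1}\times H_{e_2}\times H_{e_3})$, where
\[
 N_\tau=\begin{cases}
 \displaystyle\max_{\{i,j,k\}=\{1,2,3\}}\bigl|\langle e_i,v\rangle\langle e_j,e_k\rangle\bigr|&\text{if the $e_i$ are distinct,}\\[10pt]
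 \displaystyle\binom{|\langle e,f\rangle|}{2}&\text{if }\tau=\{e,e,f\}.
 \end{cases}
\]
\end{enumerate}
If $v$ is primitive, then $\T(\cM_{L_\pm}(v))_1\cong\D^b(\operatorname{coh}M_{L_\pm}(v))$.
\end{introtheorem}

In rank three, this covers all Chern classes and all walls on any surface with a non-zero effective anticanonical divisor. The inequality $K_S\cdot L_0<0$ cannot be relaxed to $K_S\cdot L_0\leq 0$ even in rank two: see Example~\ref{ex:sharp}. In particular, the assumption on $K_S$ used in the proof of \cite[Theorem~1]{Bal} has to be added to its statement in the December 2014 version.

The proof uses the windows of Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}. For groups of higher rank, these are well understood when the representations involved are quasi-symmetric \cite{SVdB,HLS,HLK3,PT,BPT}, which here means $K_S\cdot\xi=0$. Outside that case, Borisov--Hua \cite{BH} and Halpern-Leistner--Kemboi \cite{HLK} treat proper quotients by groups of rank two. Toda \cite{Toda} and P\u{a}durariu--Toda \cite{PT} treat framed symmetric quivers, and Section~\ref{sec:linear} adapts their method. The numerical counterparts of Theorem~\ref{thm:intro} are the wall-crossing formulas of \cite{KS,Man}.

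The new difficulty is global. One wall contains local models of two kinds, toric and framed, and they call for incompatible orderings of the same flipping loci. We therefore do not flip the loci one after another. We shrink the windows along all of them together, one weight at a time, and verify each step \'etale locally on the moduli space.

One expects a decomposition of this shape for every length. We do not prove that. Our argument uses that the loci with three Jordan--H\"older factors are closed and pairwise disjoint, and this fails when $\ell(v)\geq4$.

\section{Semi-orthogonal decompositions from local windows}

All stacks are smooth and of finite type over $\mathbb C$. We write $\D(\cY)$ for $\D^b(\operatorname{coh}\cY)$. A central $\Gm$ in the stabilizers of a stack $\cZ$ gives a decomposition $\D(\cZ)=\bigoplus_w\D(\cZ)_w$. For a map $\cZ\to\cY$, the \textbf{weights} of $E\in\D(\cY)$ along $\cZ$ are the integers $w$ with $(E|_\cZ)_w\neq0$. Everything in this section may be restricted to one weight of a central $\Gm$ which acts trivially.

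\subsection{Strata and gluing}

Let $\cY$ be the quotient stack of a smooth quasi-projective variety by a reductive group. By a \textbf{stratum} we mean a closed Kempf--Ness stratum $i:\cS\to\cY$ in the sense of \cite[Definition~2.2]{HL}. Thus $\cS$ is the attracting stack of a union $\cZ$ of fixed components of a cocharacter, with projection $\pi:\cS\to\cZ$. We call $\cZ$ the \textbf{center}. We choose the sign of the cocharacter so that the conormal bundle of $\cS$ has negative weights. Their sum is written $-\eta$, and $\eta$ is the \textbf{width}.

\begin{theorem}\label{thm:window}
Let $w\in\Z$, and let $E\in\D(\cY)$ have weights $\leq w$ along $\cZ$.
\begin{enumerate}
\item Restriction is an equivalence from the category of objects with weights in $(w-\eta,w]$ to $\D(\cY\setminus\cS)$.
\item If $F$ has weights $>w-\eta$, then $\RHom_\cY(E,F)\cong\RHom_{\cY\setminus\cS}(E,F)$.
\item For $P\in\D(\cZ)_w$, the object $i_*\pi^*P$ has weights in $[w-\eta,w]$, its part of weight $w$ is $P$, and $\RHom(E,i_*\pi^*P)\cong\RHom((E|_\cZ)_w,P)$.
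\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorem~2.10 and Section~3]{HL}, or \cite[Section~2.2]{Bal}.
\end{proof}

Let $X$ be a scheme of finite type and let $\cY$ be any stack over $X$. A \textbf{local subcategory} $\cC$ of $\D(\cY)$ assigns a thick subcategory $\cC(U)\subset\D(\cY\times_XU)$ to each \'etale $U\to X$, so that membership is preserved by pullback and can be tested on \'etale covers. Conditions on weights define local subcategories. Our functors between local subcategories are always pullbacks along morphisms over $X$, possibly followed by the projection to one weight.

\begin{definition}
Let $\rho:\cC\to\cP$ be such a functor. An object $F\in\cC(U)$ is \textbf{$\rho$-local} if
\[
 \RHom(E,F|_{U'})\longrightarrow\RHom(\rho E,\rho F|_{U'})
\]
is an isomorphism for all \'etale $U'\to U$ and all $E\in\cC(U')$. We say that $\rho$ \textbf{splits} if every object of every $\cP(U)$ is \'etale locally isomorphic to the image of a $\rho$-local object.
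\end{definition}

Splitting can be checked \'etale locally on $X$ and is preserved by composition.

\begin{lemma}\label{lem:glue}
If $\rho$ splits, then there is a semi-orthogonal decomposition
\[
 \cC(X)=\langle\cP(X),\ker\rho\rangle .
\]
If $\rho$ is locally fully faithful and locally essentially surjective, then it is an equivalence.
\end{lemma}

\begin{proof}
Perfect complexes satisfy \'etale descent, so $\cC$ and $\cP$ underlie sheaves of stable $\infty$-categories. A fully faithful and locally essentially surjective map of such sheaves is an equivalence. This is the second claim.

The $\rho$-local objects form a subsheaf $\mathcal R\subset\cC$, because $\RHom$ satisfies descent. If $\rho$ splits, the second claim gives $\mathcal R\cong\cP$. For $E\in\cC(X)$, choose $F\in\mathcal R(X)$ with $\rho E\cong\rho F$. This isomorphism lifts to a map $E\to F$, whose cone lies in $\ker\rho$. Finally, $\RHom(\ker\rho,\mathcal R(X))=0$ by definition.
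\end{proof}

The point of the next lemma is that a window may be shortened along any stratum, regardless of its place in the stratification.

\begin{lemma}\label{lem:strata}
Let $\cY=\cY_1$ be a quotient stack as above, mapping to an affine scheme $X$. For $1\leq j\leq k$, let $\cS_j$ be a stratum of $\cY_j$ with center $\cZ_j$ and width $\eta_j$, and put $\cY_{j+1}=\cY_j\setminus\cS_j$. Let $I_j$ be a finite set of at least $\eta_j$ consecutive integers. Let $\cW$ be the local subcategory of objects with weights in $I_j$ along $\cZ_j$ for all $j$.
\begin{enumerate}
\item If $|I_j|=\eta_j$ for all $j$, then $\cW\to\D(\cY_{k+1})$ is an equivalence.
\item If $|I_j|>\eta_j$ for some $j$, and $w=\max I_j$, then $\cW\to\D(\cZ_j)_w$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:window} applies after any affine \'etale base change on $X$. Let $\cW_m\subset\D(\cY_m)$ be defined by the conditions along $\cZ_m,\dots,\cZ_k$. Each object of $\cW_{m+1}$ extends to an object whose weights along $\cZ_m$ lie among the $\eta_m$ largest elements of $I_m$. By Theorem~\ref{thm:window}\,b), this extension is local for $\cW_m\to\cW_{m+1}$. So this functor splits, and it is an equivalence if $|I_m|=\eta_m$. This proves a).

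For b), it remains to split $\cW_j\to\D(\cZ_j)_w$. The object $i_*\pi^*P$ of Theorem~\ref{thm:window}\,c) has weights in $I_j$ along $\cZ_j$ and vanishes along the later centers. Hence it lies in $\cW_j$, and it is a local object with image $P$.
\end{proof}

\subsection{A linear model of rank two}\label{sec:linear}

Let $G$ be $\GL_2$ or its diagonal torus. Let $V$ be a representation of $G$ whose coordinate functions have the following non-zero weights:
\begin{equation}\label{eq:weights}
\begin{array}{c|ccc}
 \text{weights}&(1,0),\ (0,1)&(-1,0),\ (0,-1)&(1,-1),\ (-1,1)\\ \hline
 \text{multiplicity of each}&p&q&h
\end{array}
\end{equation}
Put $g=h$ for the torus and $g=h-1$ for $\GL_2$, so that $g\geq-1$. For a weight $\alpha=(\alpha_1,\alpha_2)$, put
\begin{align*}
 c^+(\alpha)&=\max\bigl\{\alpha_1-\tfrac g2,\ \alpha_2-\tfrac g2,\ \tfrac12(\alpha_1+\alpha_2)\bigr\},\\
 c^-(\alpha)&=\min\bigl\{\alpha_1+\tfrac g2,\ \alpha_2+\tfrac g2,\ \tfrac12(\alpha_1+\alpha_2)\bigr\}.
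\end{align*}
For a closed interval $J$, let $\nabla(J)$ be the set of weights with $c^\pm(\alpha)\in J$. For dominant $\alpha$, let $\cO(\alpha)$ be the vector bundle on $[V/G]$ given by the irreducible representation with highest weight $\alpha$. If $\alpha\in\nabla(J)$, then all weights of this representation lie in $\nabla(J)$, by symmetry and convexity.

For a cocharacter $\lambda$, let $A_\lambda\subset V$ be the subspace where the coordinates of negative $\lambda$-weight vanish. It is preserved by the parabolic subgroup $Q_\lambda$ whose roots have $\lambda$-weight $\leq0$. Pulling back and pushing forward along
\[
 \cZ_\lambda:=[V^\lambda/G^\lambda]\longleftarrow[A_\lambda/Q_\lambda]\longrightarrow[V/G]
\]
defines a functor $\Upsilon_\lambda:\D(\cZ_\lambda)\to\D([V/G])$.

Call $\alpha$ \textbf{central} if $|\alpha_1-\alpha_2|\leq g$, and \textbf{lateral} otherwise. Set $\lambda_\alpha=(1,1)$ for central $\alpha$. For lateral $\alpha$, set $\lambda_\alpha=(1,0)$ if $\alpha_1\geq\alpha_2$, and $\lambda_\alpha=(0,1)$ otherwise. For dominant $\alpha$, let $P_\alpha$ be the bundle on $\cZ_{\lambda_\alpha}$ with highest weight $\alpha$, and put $K_\alpha=\Upsilon_{\lambda_\alpha}P_\alpha$.

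\begin{lemma}\label{lem:koszul}
The complex $K_\alpha$ is an iterated extension of one copy of $\cO(\alpha)$ and of shifts of bundles $\cO(\beta)$ with
\[
 c^-(\beta)\geq\min\{c^-(\alpha),\,c^+(\alpha)-q\},\qquad c^+(\beta)\leq c^+(\alpha).
\]
The second inequality is strict unless $\alpha$ is central and $\beta$ is lateral.
\end{lemma}

\begin{proof}
Put $c=c^+(\alpha)$ and use the Koszul resolution of $A_{\lambda_\alpha}$.

Suppose that $\alpha$ is central. Then $\beta=\alpha'-(i,j)$, where $\alpha'$ is a weight of $\cO(\alpha)$, $0\leq i,j\leq q$ and $(i,j)\neq(0,0)$. The coordinates of $\beta$ lie in $[c-q-\frac g2,c+\frac g2]$ and their mean lies in $[c-q,c)$. The claims follow.

Suppose that $\alpha$ is lateral, say with $\lambda_\alpha=(1,0)$. Then
\[
 c=\alpha_1-\tfrac g2,\qquad c^-(\alpha)=\alpha_2+\tfrac g2,\qquad\alpha_2+g\leq\alpha_1-1 .
\]
The Koszul complex has weights $\beta'=(\alpha_1-i-j,\alpha_2+j)$ with $0\leq i\leq q$ and $0\leq j\leq h$. For the torus, $\beta=\beta'$. For $\GL_2$, we take cohomology on $\PP^1$. This gives $\beta=\beta'$ if $\beta'_1\geq\beta'_2$, nothing if $\beta_2'=\beta_1'+1$, and $\beta=(\beta'_2-1,\beta'_1+1)$ otherwise. The term $i=j=0$ gives $\cO(\alpha)$. For every other term,
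\[
 \min\{\alpha_2,\alpha_1-q-g\}\leq\beta_1,\beta_2\leq\alpha_1-1,
\]
and
\[
 c^-(\alpha)+c-q\leq\beta_1+\beta_2\leq\alpha_1+\alpha_2<2c .
\]
These inequalities give the claims.
\end{proof}

The next two lemmas remain valid, with the same proofs, after an \'etale base change on $V/\!\!/G$.

\begin{lemma}\label{lem:adjoint}
Let $\lambda=\lambda_\alpha$, let $w$ be the $\lambda$-weight of $\alpha$, and put $\rho E=(E|_{\cZ_\lambda})_w$.
\begin{enumerate}
\item If $E$ has weights $\leq w$ along $\cZ_\lambda$ and $P\in\D(\cZ_\lambda)_w$, then there is a natural isomorphism $\RHom(E,\Upsilon_\lambda P)\cong\RHom(\rho E,P)$.
\item The complex $K_\alpha$ has weights $\leq w$ along $\cZ_\lambda$, and the counit $\rho K_\alpha\to P_\alpha$ is an isomorphism. If $G$ is the torus and $\alpha$ is lateral, then the weights of $K_\alpha$ for the other coordinate cocharacter are $<w$.
\end{enumerate}
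\end{lemma}

\begin{proof}
By adjunction, the left side of a) is computed on $[A_\lambda/Q_\lambda]$. Functions on $A_\lambda$ and on the unipotent radical of $Q_\lambda$ have non-negative $\lambda$-weights, and those of weight zero are the functions on $V^\lambda$. As $E^\vee\otimes P$ also has non-negative weights, only its part of weight zero on $\cZ_\lambda$ contributes invariants; compare \cite[Amplification~3.18]{HL}.

For b), the proof of Lemma~\ref{lem:koszul} shows that all terms $\cO(\beta)$ have $\lambda$-weights $<w$. On $\cO(\alpha)$, the counit is the projection to the top $\lambda$-weight space. For the last claim, note that $\beta_1,\beta_2<w$, and that $\alpha_2\leq\alpha_1-g-1<w$ when $g\geq0$ and $\lambda=(1,0)$.
\end{proof}

Let $V_-$ be the complement of the sets $G\cdot A_\lambda$ for $\lambda=(1,1),(1,0),(0,1)$. Define $V_+$ in the same way using $-\lambda$.

\begin{lemma}\label{lem:generate}
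If $J$ has length $q$, then on $[V_-/G]$ every $\cO(\alpha)$ lies in the triangulated category generated by the $\cO(\beta)$ with $\beta\in\nabla(J)$. The same holds on $[V_+/G]$ if $J$ has length $p$.
\end{lemma}

\begin{proof}
Let $J=[c_0,c_0+q]$. The complexes $K_\alpha$ and their duals vanish on $V_-$. Duality exchanges $c^+$ with $-c^-$ and preserves centrality. So the duals express any $\cO(\alpha)$, in at most two steps, through bundles with strictly larger $c^-$. As $c^\pm$ take values in $\frac12\Z$, we may assume that $c^-(\alpha)\geq c_0$. As long as $c^+(\alpha)>c_0+q$, the complexes $K_\alpha$ lower $c^+$ in the same way while keeping $c^-\geq c_0$. This proves the first claim. The second follows by applying the inverse transpose automorphism of $G$, which exchanges $p$ and $q$.
\end{proof}

\section{Semi-stable sheaves on rational and ruled surfaces}

We keep the notation of the introduction. Throughout, $K_S\cdot L_0<0$, so $S$ is birationally ruled and $\operatorname{NS}(S)$ is a unimodular lattice.

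\subsection{Preliminaries}

By boundedness \cite[Theorem~3.3.7]{HuL}, the class $v$ has finitely many parts. The assumption that $L_0$ lies on the single wall $\xi^\perp$ means that every part $a$ satisfies
\[
 \frac{c_1(a)}{r(a)}-\frac{c_1(v)}{r(v)}=d(a)\,\xi\quad\text{for some }d(a)\in\mathbb Q .
\]
Put $d(v)=0$. Then
\begin{equation}\label{eq:pairing}
 \langle a,b\rangle=r(a)r(b)\,(-K_S\cdot\xi)\,\bigl(d(a)-d(b)\bigr).
\end{equation}

For $t\in\mathbb Q$, put $\nu_t(a)=\chi(a)/r(a)+t\,d(a)$. Let $u$ be $v$ or one of its parts. A sheaf $E\in\cA$ of class $u$ is \textbf{$t$-semi-stable} if $\nu_t(F)\leq\nu_t(E)$ for all non-zero $F\subset E$ with $F,E/F\in\cA$. Those $F$ for which equality holds are its \textbf{subobjects}. Let $\cX_t(u)$ be the stack of $t$-semi-stable sheaves of class $u$.

This is the twisted Gieseker stability of Matsuki and Wentworth, and we use the following results of \cite{MW}. The stack $\cX_t(u)$ is a GIT quotient stack with a projective good moduli space, whose closed points are the polystable sheaves. If $L_\pm$ are sufficiently close to $L_0$, then
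\[
 \cX_t(u)=\cM_{L_\pm}(u)\quad\text{for }\pm t\gg0 .
\]
These stacks are smooth. Indeed, for $E,F\in\cA$ we have $\Ext^2(E,F)^\vee=\operatorname{Hom}(F,E\otimes K_S)=0$ by slope semi-stability.

The stack $\cX_t(u)$ changes at only finitely many values of $t$. Write $t^\pm=t\pm\epsilon$ for small $\epsilon>0$. Then $\cX_{t^+}(u)\subset\cX_t(u)$ consists of the sheaves with no subobject having $d>d(u)$. Likewise, $\cX_{t^-}(u)$ consists of those with no subobject having $d<d(u)$.

\begin{definition}
A \textbf{splitting} of $u$ at $t$ is a pair $\gamma=(a,b)$ of classes of non-zero sheaves in $\cA$ with $a+b=u$, $\nu_t(a)=\nu_t(b)$ and $d(a)>d(b)$. Put
\[
 \cZ_\gamma=\cX_t(a)\times\cX_t(b),\qquad n_+(\gamma)=-\chi(a,b),\qquad n_-(\gamma)=-\chi(b,a).
\]
The stack $\cZ_\gamma$ maps to $\cX_t(u)$ by direct sum. Weights along $\cZ_\gamma$ are taken for the scalars of the first summand.
\end{definition}

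By \eqref{eq:pairing}, we have $n_+(\gamma)-n_-(\gamma)=\langle a,b\rangle\geq0$. At a point $(A,B)$, the coordinates on $\Ext^1(A,B)$ have weight $1$ and those on $\Ext^1(B,A)$ have weight $-1$. Thus our sign convention is that of Theorem~\ref{thm:window} for the $t^-$-unstable locus, on which $B$ is a subobject.

\begin{lemma}\label{lem:luna}
Let $E=\bigoplus E_i^{\oplus m_i}$ be polystable and let $V=\Ext^1(E,E)$. The stacks $\cX_t(u)$ and $[V/\Aut(E)]$ become isomorphic over a common affine \'etale neighborhood of $[E]$ and $0$ in their good moduli spaces. Regard $V$ as a space of representations of the Ext-quiver of the $E_i$. Then subobjects and direct summands correspond to subrepresentations and direct summands, and the dimension vector $(m_i')$ corresponds to the class $\sum m'_i[E_i]$.
\end{lemma}

\begin{proof}
The first claim is the slice theorem \cite{Luna}. On both sides, gradings and filtrations are maps from $B\Gm$ and $[\mathbb A^1/\Gm]$. Such maps are constant on good moduli spaces, so they are matched by the isomorphism. The classes of the graded pieces are locally constant on each fixed locus, and are as stated on the components passing through $E$. The finitely many other components have closed images which miss $[E]$, and we remove these images.
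\end{proof}

\begin{definition}\label{def:T}
Let $\ell(u)\leq3$, let $\cN\subset\cX_t(u)$ be open, and let $H$ be a smooth projective variety. The category $\T(H\times\cN)_w$ consists of the objects of $\D(H\times\cN)$ on which the scalars act with weight $w$ and which satisfy the following condition. At every point $(x,E'\oplus E'')$ with $[E']=u/\ell(u)$, the weights $j$ of the scalars of $E'$ satisfy
\begin{equation}\label{eq:bps}
 \Bigl|\,j-\frac{w}{\ell(u)}\Bigr|\leq-\frac12\chi(E',E'').
\end{equation}
We omit $H$ if it is a point.
\end{definition}

Determinants of cohomology give line bundles of scalar weights $r(u)$, $\chi(u)$ and $c_1(u)\cdot C$ for any divisor $C$. Two consequences will be used.

First, some line bundle has weight $\ell(E')$ for the scalars of each summand $E'$. Hence $\T(H\times\cN)_w$ depends only on $w$ modulo $\ell(u)$.

Second, if $u$ is primitive, some line bundle has scalar weight one, and \eqref{eq:bps} is vacuous. In that case $\cM_{L_\pm}(u)\cong M_{L_\pm}(u)\times B\Gm$, and
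\begin{equation}\label{eq:primitive}
 \T(H\times\cM_{L_\pm}(u))_w\cong\D(H\times M_{L_\pm}(u))\quad\text{for all }w .
\end{equation}
In particular, $\cX_t(e)\cong H_e\times B\Gm$ whenever $\ell(e)=1$.

\subsection{Length two}

We need Ballard's decomposition \cite{Bal} with parameters and with windows of intermediate size. Let $\ell(u)=2$ and fix $t$. For each splitting $\gamma=(a,b)$ of $u$ at $t$, do one of the following:
\begin{enumerate}
\item delete from $\cX_t(u)$ the sheaves with a subobject of class $a$, and put $k_\gamma=n_+(\gamma)$;
\item delete the sheaves with a subobject of class $b$, and put $k_\gamma=n_-(\gamma)$;
\item require the weights along $\cZ_\gamma$ to lie in a given set of $k_\gamma\geq n_-(\gamma)$ consecutive integers.
\end{enumerate}
Let $\cN$ be the resulting open substack and $\cC\subset\T(H\times\cN)_w$ the resulting subcategory.

\begin{proposition}\label{prop:two}
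The category $\cC$ has a semi-orthogonal decomposition into $k_\gamma-n_-(\gamma)$ copies of $\D(H\times H_a\times H_b)$ for each $\gamma=(a,b)$, followed by $\T(H\times\cX_{t^-}(u))_w$.
\end{proposition}

\begin{proof}
Work over the good moduli space of $\cX_t(u)$. Near a point $A\oplus B$ of type $\gamma$, the group is $\Gm^2$ and no other splitting occurs. The loci with a subobject of class $a$ or $b$ are strata with center $\cZ_\gamma$ and widths $n_+(\gamma)$ and $n_-(\gamma)$. Condition \eqref{eq:bps} is vacuous near these points, and near all other points nothing is deleted or added to it.

By Lemmas~\ref{lem:strata}\,a) and \ref{lem:glue}, the first two options are equivalent to instances of the third with the same $k_\gamma$. By Lemmas~\ref{lem:strata}\,b) and \ref{lem:glue}, lowering $k_\gamma>n_-(\gamma)$ by one removes one copy of $\D(H\times H_a\times H_b)$. When $k_\gamma=n_-(\gamma)$ for all $\gamma$, we are left with $\T(H\times\cX_{t^-}(u))_w$.
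\end{proof}

\subsection{Length three}

Now let $\ell(v)=3$ and fix $t$. Put $\cX=\cX_t(v)$ and $\cX_\pm=\cX_{t^\pm}(v)$, and let $X$ be the good moduli space of $\cX$.

Let $\tau$ be a triple of \emph{distinct} parts with sum $v$ and equal values of $\nu_t$. Their values of $d$ are distinct and sum to zero. Counting zero as positive, we number $\tau$ so that
\begin{equation}\label{eq:number}
 \text{$d(e_1)<d(e_3)$ have the same sign, and $d(e_2)$ has the other sign.}
\end{equation}
A member of $\tau$ has $d=0$ only if it equals $v/3$, and then it is $e_1$. Let $\cB_\tau\subset\cX$ be the locus of sheaves with subobjects of classes $e_1$ and $e_1+e_2$. It is closed by Lemma~\ref{lem:luna}. Put
\[
 \cU=\cX\setminus\bigcup_{\tau\not\ni v/3}\cB_\tau .
\]
If $v/3\notin\tau$, then $d(e_1)$ and $d(e_1+e_2)$ are non-zero with opposite signs. Hence $\cX_\pm\subset\cU$. For a splitting $\gamma$ of $v$, let $\cZ^\circ_\gamma\subset\cZ_\gamma$ be the complement of the preimages of \emph{all} the $\cB_\tau$.

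\begin{definition}
For $0\leq s\leq1$, let $\cW_s\subset\T(\cU)_1$ consist of the objects whose weights $j$ along $\cZ^\circ_\gamma$ satisfy
\begin{equation}\label{eq:window}
 -\frac{n_-(\gamma)}2\ \leq\ j-\frac{\ell(a)}3\ \leq\ \frac{n_-(\gamma)}2+s\,\langle a,b\rangle
\end{equation}
for every splitting $\gamma=(a,b)$ of $v$ at $t$.
\end{definition}

Since $\ell(a)/3\notin\frac12\Z$, condition \eqref{eq:window} allows $n_-(\gamma)$ integers for $s=0$ and $n_+(\gamma)$ integers for $s=1$, whenever these numbers are non-negative.

A \textbf{step} is a pair $(\gamma,w)$ with $w\in\Z$ such that $j=w$ attains the upper bound in \eqref{eq:window} for some $s\in(0,1)$. Each $\gamma=(a,b)$ has $\langle a,b\rangle$ steps, with consecutive values of $w$. Order the steps by decreasing $s$, then by decreasing $\ell(a)d(a)$, and break any remaining ties arbitrarily. Performing the step $(\gamma,w)$ means lowering the upper bound along $\cZ_\gamma^\circ$ from $w$ to $w-1$. Performing all the steps in order leads from $\cW_1$ to $\cW_0$.

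We now describe these data in the charts of Lemma~\ref{lem:luna}. Near a polystable sheaf whose factors all have $d=0$, there are no splittings and $\cX_\pm=\cU=\cX$. There are four other types of point.

\medskip\noindent\emph{Type A: two factors.} There is one splitting $\gamma$. The complement of $\cX_\pm$ is a single stratum with center $\cZ^\circ_\gamma=\cZ_\gamma$ and width $n_\pm(\gamma)$.

\medskip\noindent\emph{Type B: three factors with distinct classes, none equal to $v/3$.} The group is a torus. For a non-empty proper subset $I\subset\{1,2,3\}$, let $\cS_I$ be the linear subspace where the vertices in $I$ span a subrepresentation $E_I\subset E$. Thus $\cB_\tau=\cS_1\cap\cS_{12}$. A point $E\in\cS_I$ flows to $E_I\oplus E/E_I$. This limit lies in $\cB_\tau$ exactly when $E$ lies in the subspace shown below $I$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|ccc}
 I&1&13&3&12&2&23\\ \hline
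 &\cS_{12}&\cS_1&\cS_{13}&\cS_1&\cS_{12}&\cS_2
\end{array}
\end{equation}
Also $\cS_1\cap\cS_3\subset\cS_{13}$ and $\cS_{12}\cap\cS_{23}\subset\cS_2$. Therefore we may remove from $\cU$ either $\cS_1,\cS_{13},\cS_3$ or $\cS_{12},\cS_2,\cS_{23}$, in the order written, and at each stage we remove precisely the attracting set of one of the three stacks $\cZ_\gamma^\circ$. By \eqref{eq:number}, one of these lists leaves $\cX_+$ and the other leaves $\cX_-$. So $\cU\setminus\cX_\pm$ is a union of three successive strata with centers $\cZ^\circ_\gamma$ and widths $n_\pm(\gamma)$.

\medskip\noindent\emph{Type B$'$: three factors with distinct classes, and $e_1=v/3$.} Here $\cU=\cX$. The locus $\cS_1$ is a stratum of width $-\chi(e_1,v-e_1)$, and this is the number of integers allowed by \eqref{eq:bps} for $w=1$. Its intersection with $\cX_\pm$ is a stratum of $\cX_\pm$, because $E\in\cS_1$ is $t^\pm$-semi-stable if and only if $E/E_1$ is. Theorem~\ref{thm:window} gives
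\[
 \T(\cU)_1\cong\D(\cU\setminus\cS_1)_1,\qquad\T(\cX_\pm)_1\cong\D(\cX_\pm\setminus\cS_1)_1
\]
in the chart. There are two splittings, and for both $\cZ^\circ_\gamma=\cZ_\gamma\setminus\cS_1$. By \eqref{eq:table}, the two unstable loci in $\cU\setminus\cS_1$ are stratified by $\cS_{13},\cS_3$ and by $\cS_{12},\cS_2$. The centers are again $\cZ^\circ_\gamma$ and the widths are $n_\pm(\gamma)$.

\medskip\noindent\emph{Type C: $E_1\oplus E_2\oplus F$ with classes $e,e,f$ and $d(e)\neq0$.} Here $\cU=\cX$ and $\cZ_\gamma^\circ=\cZ_\gamma$. The automorphism group is the product of the scalars and of $G=\Aut(E_1\oplus E_2)$, which is $\Gm^2$ or $\GL_2$. If $d(e)>0$, put $p=-\chi(e,f)$ and $q=-\chi(f,e)$. If $d(e)<0$, exchange these two numbers and compose the action of $G$ with the inverse transpose. Then $V$ has the weights \eqref{eq:weights}, with
\[
 g=-\chi(e,e),\qquad m:=p-q=|\langle e,f\rangle|,
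\]
and $\cX_\pm$ corresponds to $V_\pm$.

There are two splittings. The first, $\gamma_1$, has $e$ as a member, corresponds to the coordinate cocharacters, and has $(n_-,n_+)=(q+g,p+g)$. The second, $\gamma_2$, has $2e$ as a member, corresponds to $(1,1)$, and has $(n_-,n_+)=(2q,2p)$. For a weight $\alpha$ of $G$, the inequalities \eqref{eq:window} say that $\alpha\in\nabla([c_0,c])$, where
\begin{equation}\label{eq:interval}
 c_0=\frac{\operatorname{sign}d(e)}3-\frac q2,\qquad c=c_0+q+sm .
\end{equation}

We will use that a perfect complex has a minimal model near the origin. Namely, after shrinking the chart, it is a finite complex of bundles associated with the irreducible representations which occur in its derived fiber at the origin. This follows from reductivity and Nakayama's lemma, and it applies equally on the centers.

\begin{proposition}\label{prop:ends}
Restriction gives equivalences $\cW_0\cong\T(\cX_-)_1$ and $\cW_1\cong\T(\cX_+)_1$.
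\end{proposition}

\begin{proof}
By Lemma~\ref{lem:glue}, we may work in the charts. In types A, B and B$'$, apply Lemma~\ref{lem:strata}\,a).

In type C, use the Kempf--Ness stratifications for $\det^{\pm1}$. One is indexed by the subrepresentation generated by the vertex $F$, and the other by the largest subrepresentation vanishing at $F$. Their centers are open in $\cZ_{\gamma_1}$ or $\cZ_{\gamma_2}$, and the non-empty strata have widths $n_\pm(\gamma_i)$. So $\cW_0$ and $\cW_1$ are contained in windows to which Lemma~\ref{lem:strata}\,a) applies. Hence restriction is fully faithful. Every object on $\cX_\pm$ extends to $\cX$, and is therefore locally a finite complex of bundles $\cO(\alpha)$. Lemma~\ref{lem:generate} and \eqref{eq:interval} give local essential surjectivity.
\end{proof}

Fix a step $(\gamma,w)$, and let $\cW$ and $\cW'$ be the categories before and after it. Call a point of $\cZ_\gamma^\circ$ \textbf{totally split} if it is a sum of three sheaves of length one. These points lie over points of type C. Let $\cP_{\gamma,w}\subset\D(\cZ^\circ_\gamma)_w$ consist of the objects of scalar weight one whose $\Gm^3$-weights at every totally split point obey the inequalities defining $\cW$. Then
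\[
 \rho:\cW\to\cP_{\gamma,w},\qquad E\mapsto(E|_{\cZ^\circ_\gamma})_w,
\]
is a functor of local subcategories over $X$, with kernel $\cW'$.

\begin{proposition}\label{prop:step}
There is a semi-orthogonal decomposition $\cW=\langle\cP_{\gamma,w},\cW'\rangle$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:glue}, it suffices to split $\rho$ in each chart where $\gamma$ occurs. In types A, B and B$'$, each splitting $\gamma'$ allows at least $n_-(\gamma')$ weights, and $\gamma$ allows more than $n_-(\gamma)$. Apply Lemma~\ref{lem:strata}\,b) to the stratification of the $t^-$-unstable locus.

In type C, let $s$ be the parameter of the step, and define $c_0,c$ by \eqref{eq:interval}. We list the allowed weights at which the upper bound is attained.

If $\gamma=\gamma_2$, then any step of $\gamma_1$ with the same $s$ comes later, since its value of $\ell(a)d(a)$ is half as large. The allowed weights are therefore all of $\nabla([c_0,c])$. Those attaining the bound are the central weights with $c^+=c$, that is,
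\begin{equation}\label{eq:face2}
 \alpha_1+\alpha_2=2c,\qquad|\alpha_1-\alpha_2|\leq g .
\end{equation}

If $\gamma=\gamma_1$, then $c+\frac g2\in\Z$, and so $2c\in\Z$. Hence $\gamma_2$ has a step with the same $s$, which has already been performed. The allowed weights are those of $\nabla([c_0,c])$ other than \eqref{eq:face2}. Those attaining the bound for $\lambda=(1,0)$ are the lateral weights
\begin{equation}\label{eq:face1}
 \alpha_1=c+\tfrac g2,\qquad c_0\leq\alpha_2+\tfrac g2\leq c-1 .
\end{equation}
If $G$ is the torus, then $\cZ_{\gamma_1}$ has a second component, for $\lambda=(0,1)$, with the symmetric description.

Let $\alpha$ be a dominant weight on one of these lists. Since $c-q\geq c_0$, Lemma~\ref{lem:koszul} shows that $K_\alpha\in\cW$. By Lemma~\ref{lem:adjoint}\,b), the counit $\rho K_\alpha\to P_\alpha$ is an isomorphism, and $\rho K_\alpha$ vanishes on the other component if there is one.

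Locally, an object $P$ of $\cP_{\gamma,w}$ on the component $\cZ_\lambda$ is a finite complex of sums of these $P_\alpha$. Hence $\Upsilon_\lambda P\in\cW$, and the counit $\rho\Upsilon_\lambda P\to P$ is an isomorphism. By Lemma~\ref{lem:adjoint}\,a), the object $\Upsilon_\lambda P$ is $\rho$-local. So $\rho$ splits.
\end{proof}

It remains to identify and count the components. For a triple $e_1,e_2,e_3$ of parts with sum $v$, put
\[
 x_i=d(e_i),\qquad z_i=\langle e_i,v\rangle\langle e_j,e_k\rangle,
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. By \eqref{eq:pairing}, there is a constant $C\geq0$ with $z_i=Cx_i(x_j-x_k)$. Thus $z_1+z_2+z_3=0$, and
\begin{equation}\label{eq:max}
 \sum_{z_i>0}|z_i|=\sum_{z_i<0}|z_i|=\max_i|z_i| .
\end{equation}

\begin{proposition}\label{prop:one}
The category $\T(\cX_+)_1$ has a semi-orthogonal decomposition whose last component is $\T(\cX_-)_1$ and whose other components are the following.
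\begin{enumerate}
\item For each part $e$ of length one with $\nu_t(e)=\nu_t(v)$, the categories $\T(H_e\times\cX_{t^-}(v-e))_w$ for $|\langle e,v\rangle|$ consecutive integers $w$.
\item For each triple $\tau$ of parts with sum $v$ and equal values of $\nu_t$, a number $N_\tau$ of copies of $\D(H_{e_1}\times H_{e_2}\times H_{e_3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:ends} and \ref{prop:step}, we only have to decompose each $\cP_{\gamma,w}$. Let $e$ be the member of $\gamma$ of length one, and put $u=v-e$. The splitting $\gamma$ has $|\langle e,v\rangle|$ steps. We have $\cZ^\circ_\gamma\cong H_e\times B\Gm\times\cN$ for an open substack $\cN\subset\cX_t(u)$. Thus $\cP_{\gamma,w}$ is a category of objects on $H_e\times\cN$ of scalar weight $1-w$ if $d(e)>0$, and $w$ if $d(e)<0$. We check that it has the form treated in Proposition~\ref{prop:two}, by going through the triples $\tau$ containing $e$.

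If $\tau=\{e,u/2,u/2\}$, then the condition at the totally split points is \eqref{eq:face2}. This is exactly \eqref{eq:bps} for the class $u$.

If $\tau=\{e,e,f\}$, then the condition is \eqref{eq:face1}. It is a window for the splitting of $u$ into $e$ and $f$, for which $n_-=q$. It contains $\lfloor c-c_0\rfloor=q+\lfloor sm\rfloor$ integers. Over the $m$ steps of $\gamma$, the number $\lfloor sm\rfloor$ takes the values $0,\dots,m-1$. So Proposition~\ref{prop:two} produces $\binom m2$ triple products in total.

Suppose that the members of $\tau$ are distinct and numbered as in \eqref{eq:number}. For $e=e_1$, removing $\cB_\tau$ deletes from $\cX_t(u)$ the sheaves with a subobject of class $e_2$. For $e=e_2$ or $e_3$, it deletes those with a subobject of class $e_1$. By Proposition~\ref{prop:two}, triple products arise only when the deleted subobject has larger $d$ than the quotient. This happens exactly for $e=e_i$, where $i=3$ if $x_2<0$ and $i=1$ if $x_2>0$. The steps of that splitting give $|z_i|$ triple products in total. If $x_2<0$, then $z_1,z_2\leq0\leq z_3$. If $x_2>0$, then $z_1\leq0\leq z_2,z_3$. In both cases $|z_i|=N_\tau$ by \eqref{eq:max}.

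Proposition~\ref{prop:two} therefore applies, and the last components of the categories $\cP_{\gamma,w}$ are those listed in a).
\end{proof}

\begin{corollary}\label{cor:main}
Assume that $K_S\cdot L_0<0$, that $\ell(v)=3$, and that $L_0$ lies on the single wall $\xi^\perp$ with $-K_S\cdot\xi\geq0$. Then $\T(\cM_{L_+}(v))_1$ has the semi-orthogonal decomposition described in Theorem~\ref{thm:intro}.
\end{corollary}

\begin{proof}
Let $t$ decrease from $+\infty$ to $-\infty$, and apply Proposition~\ref{prop:one} whenever $v$ has a splitting. A part $e$ of length one with $d(e)=0$ has $\langle e,v\rangle=0$. Any other part $e$ of length one occurs at exactly one value $t_e$. Now apply Proposition~\ref{prop:two} to $\T(H_e\times\cX_{t_e^-}(v-e))_w$ at all smaller values of $t$, always with the first option. This reduces it to $\T(H_e\times\cM_{L_-}(v-e))_w$ and further triple products.

The last category depends only on the parity of $w$. If $v-e$ is primitive, it does not depend on $w$ at all, by \eqref{eq:primitive}. Otherwise $v-e$ is divisible by two, and $\langle e,v\rangle$ is even. In both cases we may take $1\leq w\leq|\langle e,v\rangle|$.

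Finally we count the triple products for a fixed $\tau$. If all $x_i$ vanish, there are none, and $N_\tau=0$. Otherwise put $y_i(t)=\nu_t(e_i)-\nu_t(v)$. This is an affine function of slope $x_i$, and $\sum x_i=\sum y_i(t)=0$. Hence
\[
 \delta=x_jy_k(t)-x_ky_j(t)
\]
depends neither on $t$ nor on the cyclic permutation $(i,j,k)$.

If $\delta=0$, then all $y_i$ vanish at a single value of $t$. This includes the case of a repeated class. The triple contributes only at that value, and Proposition~\ref{prop:one} gives $N_\tau$ copies.

Suppose that $\delta\neq0$, and let $z_i\neq0$. The components attached to $e_i$ contribute $|z_i|$ copies if $y_j-y_k$ vanishes at some $t<t_{e_i}$, and none otherwise. At $t=t_{e_i}$ we have $y_j-y_k=2\delta/x_i$. Since $y_j-y_k$ has slope $x_j-x_k$, the condition is $\delta z_i>0$. By \eqref{eq:max}, the total is $N_\tau$ for either sign of $\delta$.

The last assertion of Theorem~\ref{thm:intro} is \eqref{eq:primitive}.
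\end{proof}

\subsection{Two examples}

\begin{example}
Let $S=\PP^1\times\PP^1$, with rulings $H_1$ and $H_2$. Take $\xi=3H_1-H_2$ and $L_0=3H_1+H_2$, so that $-K_S\cdot\xi=4$. Let $v$ be the class of $\cO(\xi)^{\oplus2}\oplus I_x$ for a point $x$. By the Bogomolov inequality, a part $e$ of rank one has $c_1(e)\in\{0,\xi\}$. There are two triples,
\[
 \{\cO(\xi),\cO(\xi),I_x\}\quad\text{and}\quad\{\cO(\xi),I_x(\xi),\cO\}.
\]
They give $\binom42=6$ and $16$ copies of $\D(S)$.

If $c_1(e)=0$, then $v-e$ is a twist of a class with $c_1=0$ and $c_2\leq1$. The only such semi-stable sheaf is $\cO^{\oplus2}$, and \eqref{eq:bps} forces $\T=0$.

If $c_1(e)=\xi$, then $v-e$ has $c_1=\xi$ and $c_2\leq1$. As $\xi\cdot H_1$ is odd, it has no semi-stable sheaves for polarizations near $H_1$. The only wall between $H_1$ and $L_-$ is that of $5H_1-H_2$. It occurs for $c_2=1$ and creates $\PP H^1(\cO(-5,1))=\PP^7$. This gives four copies of $\D(\PP^7)$.

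Thus the complement of $\D(M_{L_-}(v))$ in $\D(M_{L_+}(v))$ has a full exceptional collection of length $22\cdot4+4\cdot8=120$.
\end{example}

\begin{example}\label{ex:sharp}
Let $S$ be the blow-up of $\PP^2$ in the sixteen base points of a general pencil of quartics. Write $H$ for the class of a line and $R$ for the sum of the exceptional curves. The divisor $16H-3R=3(4H-R)+4H$ is ample by the Nakai criterion, and is orthogonal to $K=K_S$. Let $L_0$ be a general ample divisor in $K^\perp$. Consider sheaves of rank two with $c_1=K$ and $c_2=0$, and put $\xi=K$. Then $-K\cdot\xi=7$, and the only parts are $[\cO]$ and $[\cO(K)]$. The formula of \cite[Theorem~1]{Bal} would add seven exceptional objects to $\D(M_{L_-})$.

Let $E$ be a slope $L_0$-semi-stable sheaf of this class, and put $E'=E^{\vee\vee}$. Then $\chi(E')\geq2$ and $h^2(E')=h^0(E')$, so $E'$ has a non-zero section. By semi-stability its zeros are isolated, which gives $c_2(E')\geq0$. Hence $E=E'$, the section vanishes nowhere, and there is an exact sequence
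\[
 0\to\cO\to E\to\cO(K)\to0 .
\]
Such a sheaf is never $L_-$-semi-stable. It is $L_+$-semi-stable, and then stable, exactly when the sequence does not split. No cubic passes through the sixteen points, so Riemann--Roch gives $h^1(\cO(-K))=6$. We obtain a bijective morphism $\PP^5\to M_{L_+}$.

The sheaf $E\otimes E$ is filtered by $\cO,\cO(K),\cO(K),\cO(2K)$, so $\operatorname{ext}^2(E,E)=h^0(E\otimes E)=1$. As $\chi(E,E)=-3$, every tangent space of $M_{L_+}$ has dimension five. Therefore $M_{L_+}\cong\PP^5$, while $M_{L_-}$ is empty. Crossing this wall adds six exceptional objects rather than seven.
\end{example}

\end{document}
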